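\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\uExt}{\underline{Ext}}
\DeclareMathOperator{\uEnd}{\underline{End}}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\QGr}{QGr}
\DeclareMathOperator{\tp}{top}
\newcommand{\kk}{\Bbbk}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}

\begin{document}

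\title[Noetherianity in dimension three]
{Noetherianity of Calabi-Yau algebras and quasi-resolutions in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a locally finite $\mathbb N$-graded twisted Calabi-Yau algebra of dimension 3 and Gelfand-Kirillov dimension at most 4 is noetherian on both sides, Auslander regular and Cohen-Macaulay, and has Gelfand-Kirillov dimension 3. This extends the theorems of Artin-Tate-Van den Bergh and Stephenson from connected algebras to arbitrary weighted quivers. The proof uses no classification, point scheme or normal element. Consequently, for three-dimensional nonnegatively graded quasi-resolutions of the expected growth, the noetherian, Auslander and Cohen-Macaulay conditions all follow from generalized Artin-Schelter regularity.
\end{abstract}

\subjclass[2020]{16E65, 16P40, 16S38, 16P90}
\keywords{Twisted Calabi-Yau algebra, Artin-Schelter regular algebra, noetherian algebra, quasi-resolution}

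\maketitle

\setcounter{section}{-1}
\section{Introduction}

A noncommutative crepant resolution in the sense of Van den Bergh (cf. \cite{V1}) is a finite module over a commutative noetherian ring, so its chain conditions are automatic. For a noncommutative singularity they have to be imposed. Qin-Wang-Zhang require a quasi-resolution to be noetherian, Auslander regular and Cohen-Macaulay (cf. \cite{QWZ}). He-Ye pointed out how hard it is to verify that an endomorphism ring is noetherian, and they introduced right quasi-resolutions, which need only be right noetherian and generalized Artin-Schelter regular (cf. \cite{HY}). The later theory in \cite{LSW,LW} works with generalized Artin-Schelter regular algebras that are noetherian on both sides.

One would like to know whether these hypotheses follow from regularity and the growth of the algebra. For connected algebras this is the classical problem on the regular algebras of \cite{AS}. Resolutions are usually not connected, and the relevant class is the following.

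\begin{definition}
A locally finite $\mathbb N$-graded algebra $B$ over a field $\kk$ is {\it twisted Calabi-Yau of dimension $d$} if it has a finite resolution by finitely generated graded projective $B^e$-modules, $\uExt^i_{B^e}(B,B^e)=0$ for $i\ne d$, and $U=\uExt^d_{B^e}(B,B^e)$ is an invertible graded bimodule.
\end{definition}

Over a perfect field, these are exactly the generalized Artin-Schelter regular algebras (cf. \cite[Theorems 5.2 and 5.15]{RR1}). Reyes-Rogalski expected those of polynomial growth to be well behaved (cf. \cite[Section 1]{RR2}), and proved that they are noetherian when $d=2$ (cf. \cite[Theorem 6.6]{RR1}).

For $d=3$, the connected case is due to Artin-Tate-Van den Bergh and Stephenson (cf. \cite{ATV1,ATV2,St1,St2}; see also \cite{Le}). Their method finds a normal element and describes the factor ring by means of a commutative curve. Quadratic and cubic $\mathbb Z$-algebras can be treated similarly (cf. \cite{BP,V2}). For other quivers, noetherianity has been established family by family, most recently in \cite{GK}. We know of no earlier result covering all quivers in dimension 3. Our main result is the following (cf. Theorems \ref{thm-noeth} and \ref{thm-aus}).

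\begin{theorem}\label{thm-main}
Let $B$ be a locally finite $\mathbb N$-graded twisted Calabi-Yau algebra of dimension $3$ over an arbitrary field. If $\GK B\le4$, then
\begin{itemize}
\item[(i)] $B$ is left and right noetherian;
\item[(ii)] $\GK B=3$, and $B$ is Auslander regular and Cohen-Macaulay.
\end{itemize}
\end{theorem}

Write $j(X)=\min\{i\mid\Ext^i_B(X,B)\neq0\}$. Here {\it Cohen-Macaulay} means that $j(X)+\GK X=\GK B$ for all nonzero finitely generated left or right modules $X$. {\it Auslander regular} means that the global dimension is finite and $j(Y)\ge i$ for all submodules $Y\subseteq\Ext_B^i(X,B)$, with $X$ as before.

The growth hypothesis can be read off from the Hilbert series. It is necessary for the Cohen-Macaulay property, since $j(X)=3$ for a graded simple module $X$. We do not decide whether a twisted Calabi-Yau algebra of dimension 3 can have finite GK-dimension greater than 4. For quivers with normal incidence matrix it cannot, and there we obtain a complete answer (cf. Corollary \ref{cor-normal}).

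\begin{corollary}
Let $B$ be an indecomposable twisted Calabi-Yau algebra of dimension $3$, given by a quiver with arrows of degree $1$ and normal incidence matrix. Then $B$ is noetherian if and only if $\GK B<\infty$.
\end{corollary}

For resolutions we obtain the following (cf. Corollary \ref{cor-res}).

\begin{corollary}
Let $A$ be a right noetherian locally finite $\mathbb N$-graded algebra in characteristic zero, with $\GK A\le4$. Let $M$ be a finitely generated graded right $A$-module. If $\uEnd_A(M)$ is nonnegatively graded and generalized Artin-Schelter regular of dimension $3$, then it is noetherian on both sides, Auslander regular and Cohen-Macaulay.
\end{corollary}

The proof takes place in the quotient category $\QGr B$. Although $B$ is not known in advance to be coherent, we show in Section \ref{sec-ker} that the kernel of a morphism between perfect objects is a union of perfect objects. This allows an induction on growth. Section \ref{sec-pure} shows that projective objects contain neither points nor curves, and Section \ref{sec-noeth} deduces the theorem. Applications and an example follow.

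Several tools are borrowed. Lemma \ref{lem-serre} is the usual noncommutative Serre duality (cf. \cite{YZ}), and Lemma \ref{lem-crit} is a form of Castelnuovo-Mumford regularity. Lemma \ref{lem-mukai} rests on Mukai's lemma (cf. \cite{Mu}), which Kuleshov-Orlov used to study rigid sheaves on del Pezzo surfaces (cf. \cite{KO}). We also use Amitsur's countability argument (cf. \cite{Am}), and the proof of Theorem \ref{thm-aus} follows the duality method of \cite{ATV2}.

\section{Preliminaries}

Until the end of Section \ref{sec-noeth}, $B$ is a nonzero locally finite $\mathbb N$-graded twisted Calabi-Yau algebra of dimension 3, and $J$ is its graded Jacobson radical. Modules are graded right modules unless stated otherwise, and $X(n)_i=X_{n+i}$. We use $\Hom$ for morphisms of degree zero and $\uHom$ for the sum over all degrees. We write $X^*$ for the graded $\kk$-dual, and $X^\vee=\uHom_B(X,B)$.

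A {\it projective} means a finitely generated graded projective module. A module is {\it perfect} if it has a finite resolution by projectives. An indecomposable projective $Q$ is generated in a single degree, denoted by $\deg Q$, and
\begin{equation}\label{eq-deg}
\Hom(Q',Q)\ne0\ \Longrightarrow\ \deg Q'\ge\deg Q.
\end{equation}

We recall some standard facts (cf. \cite{RR1}). The twisted Calabi-Yau property passes to the opposite algebra, to direct factors and to extensions of the base field. The global dimension of $B$ is 3. Every finite dimensional module $X$ is perfect, and
$$R\uHom_B(X,B)\cong(U\otimes_BX^*)[-3]$$
naturally in $X$. In particular, truncations $Y_{\ge n}$ of perfect modules $Y$ are perfect.

Let $\phi=-\otimes_BU$, an autoequivalence of $\Gr B$. For an indecomposable projective $Q$, the minimal projective resolution of the simple module $\tp(\phi Q)$ has the form
\begin{equation}\label{eq-res}
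F_Q^\bullet:\qquad 0\longrightarrow Q\longrightarrow F_2\longrightarrow F_1\longrightarrow\phi Q\longrightarrow0,
\end{equation}
and $(F_Q^\bullet)^\vee$ is the minimal resolution of $\tp(Q^\vee)$. Since both resolutions are minimal, every indecomposable summand of a term of \eqref{eq-res} lies on a chain of nonzero maps between indecomposable projectives which starts at $Q$ and ends at $\phi Q$.

A module is {\it torsion} if it is a union of finite dimensional submodules. Let $\Gamma$ be the torsion functor, $\pi\colon\Gr B\to\QGr B$ the quotient functor by the torsion modules, and $\omega$ its right adjoint. Since each $B_{\ge n}$ is perfect, the formalism of \cite{AZ} applies without a noetherian hypothesis (cf. \cite[Section 4.1]{BV}). Thus there is a triangle
\begin{equation}\label{eq-tri}
R\Gamma X\longrightarrow X\longrightarrow R\omega(\pi X)\longrightarrow R\Gamma X[1],
\end{equation}
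where
\begin{equation}\label{eq-loc}
R\Gamma X=\varinjlim R\uHom_B(B/B_{\ge n},X)\cong\phi X\otimes^L_BB^*[-3].
\end{equation}

For $M\in\QGr B$ put $H^i(M)=R^i\omega(M)=\bigoplus_n\Ext^i(\pi B,M(n))$. These functors commute with direct limits and vanish for $i>2$. If $F$ is a projective, then $H^0(\pi F)=F$ and $H^1(\pi F)=0$, and we usually write $F$ for $\pi F$. Since $R\Gamma F$ lies in cohomological degree 3,
\begin{equation}\label{eq-low}
\Ext^i(\pi X,F)=\Ext^i_{\Gr B}(X,F)\qquad(i=0,1).
\end{equation}

An object of $\QGr B$ is {\it perfect} if it is isomorphic to $\pi X$ for a perfect module $X$. In this case the cohomology of $R\Gamma X$ is locally finite and vanishes in high degrees. So all $H^i(\pi X)$ are locally finite, $H^0(\pi X)$ agrees with $X$ in high degrees, and $H^1(\pi X)$ and $H^2(\pi X)$ vanish in high degrees. Also, $\Ext^i(\pi X,-)$ commutes with direct limits.

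\begin{lemma}\label{lem-serre}
For perfect objects $M,N$, the spaces $\Ext^i(M,N)$ are finite dimensional, and $\Ext^i(M,N)^*\cong\Ext^{2-i}(\phi N,M)$.
\end{lemma}
\begin{proof}
Write $M=\pi X$ and $N=\pi Y$ with $X,Y$ perfect. After replacing $X$ by $X_{\ge n}$ with $n\gg0$, both $R\Hom(X,R\Gamma Y)$ and $R\Hom(\phi Y,X)$ vanish for degree reasons. By \eqref{eq-tri} and \eqref{eq-loc}, $R\Hom(M,N)\cong R\Hom(X,Y)$ and
\[
R\Hom(\phi N,M)\cong R\Hom(\phi Y,R\Gamma X)[1]\cong R\Hom(\phi X,\phi Y)^*[-2].\qedhere
\]
\end{proof}

Hence $\chi(M,N)=\sum_{i=0}^2(-1)^i\dim\Ext^i(M,N)$ is additive in each variable on perfect objects, and $\chi(M,N)=\chi(\phi N,M)$.

\begin{lemma}\label{lem-crit}
Let $M\in\QGr B$ and $x\in\mathbb Z$. Suppose that, for every indecomposable projective $Q$,
\begin{itemize}
\item[(i)] $\Hom(Q,M)$ is finite dimensional if $\deg Q\le x$;
\item[(ii)] $\Ext^1(\phi Q,M)=\Ext^2(\phi Q,M)=0$ if $\deg Q>x$.
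\end{itemize}
Then $M$ is perfect.
\end{lemma}
\begin{proof}
Choose $y\le x$ such that $y\le\deg\phi Q$ whenever $\deg Q>x$, and put $X=H^0(M)_{\ge y}$. Then $M\cong\pi X$. The cohomology of $\Hom(F_Q^\bullet,X)$ is $\Tor^B_*(X,\tp(Q^\vee))_0$, so it counts the occurrences of $Q$ in the minimal projective resolution of the bounded below module $X$.

All summands of $F_Q^\bullet$ have degrees between $\deg\phi Q$ and $\deg Q$. So this cohomology vanishes for $\deg Q<y$, and it is finite dimensional for $\deg Q\le x$.

Let $\deg Q>x$, and let $Q'$ be an indecomposable summand of a term of $F_Q^\bullet$. Applying $\phi^{-1}$ to a chain from $Q'$ to $\phi Q$ gives $\deg\phi^{-1}Q'\ge\deg Q>x$. Hence $\Ext^i(Q',M)=0$ for $i>0$. Since $F_Q^\bullet$ is exact in $\QGr B$, the complex $\Hom(F_Q^\bullet,X)=\Hom(F_Q^\bullet,M)$ is exact. Thus the minimal resolution of $X$ has only finitely many summands.
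\end{proof}

\begin{lemma}\label{lem-23}
If two terms of an exact sequence $0\to K\to M\to N\to0$ in $\QGr B$ are perfect, then so is the third, and $H^0(M)\to H^0(N)$ is onto in high degrees.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-crit}, an object is perfect if its $H^0$ is locally finite and its $H^1$ and $H^2$ vanish in high degrees. If $N$ is perfect, then the cokernel of $H^0(M)_{\ge0}\to H^0(N)_{\ge0}$ is finitely generated and torsion, hence finite dimensional. All cases now follow from the long exact sequence.
\end{proof}

The conclusions of Theorem \ref{thm-main} descend along field extensions, by faithful flatness and because $\Ext$ and $\GK$ commute with such extensions for finitely generated modules over noetherian algebras. They may also be checked on direct factors. So we may work under the following assumptions.

\begin{setup}\label{setup}
From now until the end of Section \ref{sec-noeth}, $\kk$ is uncountable and algebraically closed, $B$ is indecomposable, and $\GK B\le4$.
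\end{setup}

The setup is left-right symmetric, so every result below also holds for left modules. Recall that a division $\kk$-algebra of countable dimension equals $\kk$: for $u\notin\kk$, the elements $(u-\lambda)^{-1}$ with $\lambda\in\kk$ would be linearly independent.

\begin{lemma}\label{lem-num}
There are positive integers $\nu,\ell$ such that $\psi=\phi^\nu$ satisfies:
\begin{itemize}
\item[(i)] $\psi F\cong F(\ell)$ for every projective $F$;
\item[(ii)] for perfect $M,N$, the function $t\mapsto\chi(N,\psi^tM)$ is a polynomial on $\mathbb Z$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) There are finitely many indecomposable projectives up to shift. So for some $\nu>0$ we have $\phi^\nu Q\cong Q(\ell_Q)$ for all of them. If $\Hom(Q,Q')\ne0$, then $\Hom(Q,Q'(j(\ell_{Q'}-\ell_Q)))\ne0$ for all $j\in\mathbb Z$, and $\ell_Q=\ell_{Q'}$ by \eqref{eq-deg}. As $B$ is indecomposable, $\ell=\ell_Q$ is independent of $Q$.

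The function $\delta(Q)=\sum_{j=0}^{\nu-1}\deg\phi^jQ$ satisfies the analogue of \eqref{eq-deg}, and $\delta(Q)-\delta(\phi Q)=\ell$. Suppose $\ell\le0$. Then $\delta$ is constant on the summands of each complex \eqref{eq-res}. The maps $F_1\to\phi Q$ generate the radical, and $\bigcap_nJ^n=0$, so $\Hom(Q',Q)\ne0$ implies $\delta(Q')=\delta(Q)$. Then $B$ is finite dimensional, contrary to $\Gamma B=0$.

(ii) Let $Q_1,\dots,Q_r$ be the indecomposable projectives of degree 0. The graded Betti numbers of their tops form a matrix polynomial $D(t)$, inverse to the matrix Hilbert series of the basic algebra of $B$. Since $\GK B<\infty$, all roots of $\det D(t)$ are roots of unity (cf. \cite[Theorem 1.1(1)]{RR2}). The resolutions of the simple modules are exact in $\QGr B$, so the vectors $(\chi(Q_i(-n),M))_i$, $n\in\mathbb Z$, satisfy the linear recurrence given by $D$. Their entries are therefore quasi-polynomials on $\mathbb Z$, with a period independent of $M$. Replace $\nu$ by a multiple so that this period divides $\ell$. Then (ii) holds when $N$ is projective, and in general by taking a resolution.
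\end{proof}

Put $G=\bigoplus_{j=0}^{\ell-1}B(-j)$ and
$$h^i_t(M)=\dim\Ext^i(G,\psi^tM)=\sum_{j=0}^{\ell-1}\dim H^i(M)_{\ell t+j}.$$
For perfect $M$, let $f_M(t)=\chi(G,\psi^tM)$ and $d(M)=\deg f_M$, with $d(0)=-1$. The polynomial $f_M$ is integer valued, and its leading coefficient is positive if $M\ne0$. We have $\GK B=d(G)+1$. Moreover $f_G(t)=h^0_t(G)+h^2_t(G)\ge0$ for all $t$, so $d(G)$ is even. Thus $d(G)\le2$, and $d(M)\le2$ for all perfect $M$.

Every indecomposable projective is a summand of some $\psi^tG$. Resolving $N$ and using Lemma \ref{lem-serre}, we see that for perfect $M,N$,
\begin{equation}\label{eq-poly}
\chi(N,\psi^tM)\text{ and }\chi(\psi^tM,N)\text{ have degree at most }d(M)\text{ in }t.
\end{equation}
Let $\cP_s$ be the category of perfect objects with $d(M)\le s$. By \eqref{eq-poly} it is stable under $\phi^{\pm1}$ and under shifts.

\section{Kernels and rigid subobjects}\label{sec-ker}

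The next result is our substitute for coherence. Its proof does not use the growth of $B$.

\begin{proposition}\label{prop-ker}
Let $K$ be the kernel of a morphism $M\to N$, where $M$ is perfect and $H^0(N)$ is locally finite. Then $K$ is the union of an ascending chain $(K_x)_{x\gg0}$ of perfect subobjects. Moreover, $K=K_x$ whenever $H^2(K/K_x)=0$.
\end{proposition}
\begin{proof}
Let $\mathcal E_x$ be the class of objects $Y$ such that $\Ext^2(\phi Q,Y)=0$ for all indecomposable projectives $Q$ with $\deg Q>x$. It is closed under extensions, direct sums and, since $H^3=0$, quotients. If $\deg Q'\le x<\deg Q$, then
$$\Ext^2(\phi Q,Q')\cong\Hom(Q',Q)^*=0.$$
So $\mathcal E_x$ contains every indecomposable projective $Q'$ of degree at most $x$.

Let $K_x$ be the largest subobject of $K$ belonging to $\mathcal E_x$. These subobjects form an ascending chain with union $K$. The object $K/K_x$ has no nonzero subobject in $\mathcal E_x$. This gives the last assertion. It also gives $\Hom(Q',K/K_x)=0$ for $\deg Q'\le x$, so $\Hom(Q',M/K_x)$ embeds in the finite dimensional space $\Hom(Q',N)$.

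Take $x$ so large that $\Ext^i(\phi Q,M)=0$ for $i>0$ and $\deg Q>x$. For these $Q$,
$$\Ext^1(\phi Q,M/K_x)\cong\Ext^2(\phi Q,K_x)=0,\qquad\Ext^2(\phi Q,M/K_x)=0.$$
So $M/K_x$ is perfect by Lemma \ref{lem-crit}, and $K_x$ is perfect by Lemma \ref{lem-23}.
\end{proof}

We will prove the following statements by induction on $s\le2$.
\begin{itemize}
\item[$(V_s)$] Every morphism from an object of $\cP_{s-1}$ to a projective is zero.
\end{itemize}
By Lemma \ref{lem-serre}, $(V_s)$ says that $H^2$ vanishes on $\cP_{s-1}$. The statement $(V_0)$ is trivial.

\begin{corollary}\label{cor-ker}
Assume $(V_s)$. In Proposition \ref{prop-ker}, if $h^0_t(K)=O(t^s)$ as $t\to\infty$, then $K$ is perfect. In particular, a morphism from an object of $\cP_s$ to a perfect object has perfect kernel, image and cokernel, and $\cP_s$ is abelian.
\end{corollary}
\begin{proof}
The coefficient of $t^s$ in $f_{K_x}$ lies in $\frac12\mathbb Z$, is nondecreasing in $x$, and is bounded. So there is an $x$ with $K_y/K_x\in\cP_{s-1}$ for all $y\ge x$. Then $H^2(K/K_x)=\varinjlim H^2(K_y/K_x)=0$.
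\end{proof}

\begin{lemma}\label{lem-mukai}
Let $\cS$ be a class of perfect objects with $\phi\cS\subseteq\cS$. Assume that
\begin{itemize}
\item[(i)] there is a $t$ such that $h^2_t(X)=0$ and $f_X(t)>0$ for all $X\in\cS$;
\item[(ii)] any perfect object receiving a nonzero morphism from a member of $\cS$ has a subobject in $\cS$.
\end{itemize}
Let $P$ be a projective with a subobject in $\cS$. Then there is a subobject $T\subseteq P$, finitely filtered by members of $\cS$, such that $\Hom(\cS,P/T)=0$ and $\chi(T,T)>0$.
\end{lemma}
\begin{proof}
If $T\subseteq P$ is finitely filtered by members of $\cS$, then $h^2_t(T)=0$, so $f_T(t)\le h_t^0(P)$. Choose such a $T$ with $f_T(t)$ maximal. Then $T\ne0$, and $P/T$ has no subobject in $\cS$. By (ii), $\Hom(\cS,P/T)=0$. Therefore
$$\Hom(T,P/T)=0,\qquad\Ext^2(P/T,T)\cong\Hom(\phi T,P/T)^*=0.$$
It follows that in
$$\Ext^1(P,T)\longrightarrow\Ext^1(T,T)\longrightarrow\Ext^1(T,P)$$
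the first map is surjective and the second is injective. Their composite factors through $\Ext^1(P,P)=0$. Hence $\Ext^1(T,T)=0$ and $\chi(T,T)>0$.
\end{proof}

\section{Points and curves}\label{sec-pure}

By Corollary \ref{cor-ker}, $\cP_0$ is abelian. Each $Z\in\cP_0$ has length at most the constant $f_Z$. We call the simple objects of $\cP_0$ {\it points}. A point has endomorphism ring $\kk$, and a nonzero morphism from a point to a perfect object is injective. A point $p$ is {\it periodic} if $\phi^jp\cong p$ for some $j\ne0$. For points $p,q$,
\begin{equation}\label{eq-neg}
\chi(p,q)\le0\quad\text{if $p$ is not periodic}.
\end{equation}
Indeed, $\chi(p,q)=\chi(\psi^jp,q)$ for all $j$ by \eqref{eq-poly}. If $\psi^jp$ is isomorphic to neither $q$ nor $\phi q$, then only $\Ext^1$ contributes.

\begin{proposition}
The statement $(V_1)$ holds.
\end{proposition}
\begin{proof}
Otherwise some projective $P$ contains a point $p$. By Lemma \ref{lem-serre} and the vanishing of $H^2$ in high degrees, $\Hom(\phi^jp,P)=0$ for $j\gg0$. So $p$ is not periodic. The class $\cS=\{\phi^jp\mid j\ge0\}$ satisfies the hypotheses of Lemma \ref{lem-mukai}: for (i), note that its members have the form $\psi^a\phi^bp$ with $a\ge0$ and $0\le b<\nu$. The resulting object $T$ has $\chi(T,T)>0$, contrary to \eqref{eq-neg}.
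\end{proof}

\begin{corollary}\label{cor-pts}
\begin{itemize}
\item[(i)] A perfect object $M$ has a subobject $Z\in\cP_0$ such that $M/Z$ contains no point.
\item[(ii)] Let $X$ be a perfect module with $X^\vee=0$. Then the left module $\uExt^1_B(X,B)$ has no nonzero submodule $W$ with $\pi W\in\cP_0$.
\end{itemize}
\end{corollary}
\begin{proof}
For $Z\in\cP_0$, $(V_1)$ gives $h^0_t(Z)\ge f_Z$ for every $t\in\mathbb Z$. So $f_Z\le h_0^0(M)$ if $Z\subseteq M$, which proves (i).

For (ii), let $F_\bullet$ be a finite resolution of $X$ by projectives. The map $F_0^\vee\to F_1^\vee$ is injective, and its cokernel $Y$ contains $\uExt^1_B(X,B)$. We have $\Gamma Y=R^1\Gamma Y=0$. Thus $\pi W\ne0$, and $H^0(\pi W)\subseteq H^0(\pi Y)=Y$ is bounded below. This contradicts $h^0_t(\pi W)\ge f_{\pi W}>0$ for $t\ll0$.
\end{proof}

The rest of this section proves $(V_2)$ by contradiction. Call a subobject $Y$ of a projective $F$ {\it saturated} if $F/Y$ contains no point.

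Suppose that $(V_2)$ fails. By Corollary \ref{cor-ker}, some projective $P$ has a perfect subobject $C$ with $d(C)=1$. Choose $C$ so that the leading coefficient of $f_C$ is minimal. By Corollary \ref{cor-pts}(i), we may enlarge $C$ and assume that it is saturated. Then
\begin{equation}\label{eq-crit}
C/Y\in\cP_0\quad\text{for every nonzero perfect subobject }Y\subseteq C.
\end{equation}
So a morphism from $C$ to a perfect object is injective or has image in $\cP_0$.

Call a point $q$ {\it good} if $H^1(q)=0$, and {\it bad} otherwise. By Lemma \ref{lem-serre}, $q$ is good if and only if $\Ext^1(q,F)=0$ for all projectives $F$. Both classes are stable under $\phi^{\pm1}$. A periodic point is good, because $H^1$ vanishes in high degrees.

\begin{lemma}\label{lem-bad}
Let $Y$ be a saturated subobject of a projective $F$, finitely filtered by points and objects $\phi^jC$. Let $q$ be a point.
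\begin{itemize}
\item[(i)] $\Ext^1(\psi^jq,Y)=0$ for $j\gg0$. If $q$ is good, this holds for all $j$.
\item[(ii)] If $q$ is bad, then $\chi(q,Y)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) As $Y$ is saturated, $\Ext^1(\psi^jq,Y)$ embeds in
$$\Ext^1(\psi^jq,F)\cong\Ext^1(\phi F,\psi^jq)^*.$$

(ii) The number $\chi(\psi^jq,Y)$ is independent of $j$, and it is nonnegative by (i). Suppose that it is positive. We show that $q$ is good.

Since $Y$ contains no point, $\Ext^2(\psi^jq,Y)\ne0$ for all $j$. By Lemma \ref{lem-serre}, there are exact sequences of perfect objects
\begin{equation}\label{eq-Yj}
0\longrightarrow Y_j\longrightarrow Y\longrightarrow\psi^j\phi^{-1}q\longrightarrow0\qquad(j\in\mathbb Z).
\end{equation}
The polynomial $f_{Y_j}$ is independent of $j$. By \eqref{eq-crit} and the given filtration, $f_X(0)$ is bounded above as $X$ runs over the perfect subobjects of $Y$. Hence there is a constant $c$ with $f_I(0)\ge-c$ for every perfect quotient $I$ of any $Y_j$.

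Suppose $h^2_t(Y_j)\ne0$ for some $t\ge0$, and take $t$ maximal. There is a nonzero morphism $\psi^tY_j\to\phi^{-1}G$. Write its image as $\psi^tI$, where $I$ is a perfect quotient of $Y_j$. Then $d(I)=1$ by $(V_1)$, and $h^2_{t+1}(I)=0$ by the choice of $t$. Thus
$$t+1-c\le f_I(t+1)\le h^0_{t+1}(I)\le h^0_1(\phi^{-1}G).$$
This bounds $t$ independently of $j$.

We can therefore fix a $t$ with $h_t^1(Y)=0$ and $h^2_t(Y_j)=0$ for all $j$. By \eqref{eq-Yj}, $h^1_{t+j}(\phi^{-1}q)=0$ for all $j\in\mathbb Z$. So $q$ is good.
\end{proof}

\begin{lemma}\label{lem-z}
For some $i>0$ there is an exact sequence
$$0\longrightarrow C\overset{z}\longrightarrow\psi^iC\longrightarrow Z\longrightarrow0\qquad\text{with }Z\in\cP_0.$$
\end{lemma}
\begin{proof}
Let $\cS$ consist of all points and all $\phi^jC$ with $j\ge0$. Lemma \ref{lem-mukai} applies by $(V_1)$ and \eqref{eq-crit}. It gives a saturated subobject $T\subseteq P$ with $\chi(T,T)>0$, and a filtration of $T$ whose factors are objects $\phi^{j_a}C$ and points $p_b$.

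Let $q$ be a bad point. Lemma \ref{lem-bad}(ii) applies to $T$ and to each $\phi^jC$, so $\sum_b\chi(q,p_b)=0$. By \eqref{eq-neg}, every term is zero. If $p_b$ is good, then $\Hom(q,p_b)=\Ext^2(q,p_b)=0$, and hence $\Ext^1(q,p_b)=0$. By Lemma \ref{lem-serre}, a good factor $p_b$ thus satisfies $\Ext^1(p_b,q)=0$ for all bad $q$. It also satisfies $\Ext^1(p_b,\phi^jC)=0$ for all $j$, by Lemma \ref{lem-bad}(i). So the first good point in the filtration would lift to a subobject of $P$, contrary to $(V_1)$. Therefore all $p_b$ are bad.

It follows that $\chi(p_b,T)=0$ and $\chi(\phi^jC,p_b)=\chi(\phi p_b,\phi^jC)=0$. Hence
$$0<\chi(T,T)=\sum_{a,a'}\chi(\phi^{j_a}C,\phi^{j_{a'}}C),$$
and $\chi(C,\phi^jC)>0$ for some $j$. A polynomial of degree at most 1 which is positive at one integer is positive at infinitely many. So by \eqref{eq-poly} we may assume $j\ne0,-1$. Then $\Hom(C,\phi^jC)\ne0$ or $\Hom(\phi^{j+1}C,C)\ne0$.

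In either case there is a nonzero morphism $C\to\phi^iC$ with $i\ne0$. It is injective by \eqref{eq-crit} and $(V_1)$. Composing $\nu$ of its twists gives an injection $z\colon C\to\psi^iC$. The polynomial of its cokernel is the constant $f_C(t+i)-f_C(t)$, so $i>0$.
\end{proof}

\begin{lemma}\label{lem-ev}
For every projective $F$, the evaluation map $C\otimes\Hom(C,F)\to F$ is injective.
\end{lemma}
\begin{proof}
By \eqref{eq-crit}, $C$ is simple in the Serre quotient $\cP_1/\cP_0$. Its endomorphism ring there is the division algebra $\Delta=\varinjlim\Hom(Y,C)$, where $Y$ runs over the nonzero perfect subobjects of $C$. We first prove $\Delta=\kk$.

Let $\Omega$ be the countable set of points $\phi^jq$, where $j\in\mathbb Z$ and $q$ is a composition factor of the object $Z$ of Lemma \ref{lem-z}. For every point $p$, \eqref{eq-poly} gives
$$\chi(p,Z)=\chi(\psi^{-i}p,C)-\chi(p,C)=0.$$
If $p\notin\Omega$ and $q\in\Omega$, then $\Hom(p,q)=\Ext^2(p,q)=0$. Since the complement of $\Omega$ is $\phi$-stable, the displayed equality yields
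\begin{equation}\label{eq-block}
\Ext^*(p,q)=0\qquad(p\notin\Omega,\ q\in\Omega).
\end{equation}
For $p\notin\Omega$, the map $z$ therefore induces $\Ext^1(\psi^ip,C)\cong\Ext^1(p,C)$. Iterating and using Lemma \ref{lem-bad}(i), we get $\Ext^1(p,C)=0$.

Let $q_1,q_2,\dots$ list $\Omega$, with each member occurring infinitely often. Put $C_0=C$ and form the universal extensions
$$0\longrightarrow C_{n-1}\longrightarrow C_n\longrightarrow q_n\otimes\Ext^1(q_n,C_{n-1})\longrightarrow0.$$
Each $C_n$ is perfect and contains no point, and $\Ext^1(q_n,C_{n-1})\to\Ext^1(q_n,C_n)$ is zero. Put $C_\infty=\varinjlim C_n$. Then $\Hom(p,C_\infty)=\Ext^1(p,C_\infty)=0$ for every point $p$: for $p\in\Omega$ by construction, and for $p\notin\Omega$ by the previous paragraph. Hence $\Hom(Y,C_\infty)=\Hom(C,C_\infty)$ for every nonzero perfect $Y\subseteq C$. So $\Delta$ embeds in $\Hom(C,C_\infty)=\varinjlim\Hom(C,C_n)$, which has countable dimension. Thus $\Delta=\kk$.

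Now let $g_1,\dots,g_r$ be a basis of $\Hom(C,F)$. The kernel of the resulting map $C^r\to F$ is perfect and contains no point. If it is nonzero, then in $\cP_1/\cP_0$ it contains a copy of $C$, embedded by a nonzero vector $(\lambda_a)\in\Delta^r=\kk^r$. So $\sum\lambda_ag_a$ vanishes on a nonzero subobject of $C$. By \eqref{eq-crit} and $(V_1)$ it is zero, a contradiction.
\end{proof}

\begin{theorem}\label{thm-pure}
The statement $(V_2)$ holds. Consequently, if $M$ is perfect and $H^0(N)$ is locally finite, then every morphism $M\to N$ has perfect kernel and image.
\end{theorem}
\begin{proof}
Suppose not, and take $C,z,Z$ as above. By Lemma \ref{lem-ev},
$$\dim\Hom(C,\psi^tG)\cdot h^0_t(C)\le h^0_{2t}(G)=O(t^2),$$
so $\dim\Hom(C,\psi^tG)=O(t)$. Consider the left modules
$$E=\bigoplus_n\Hom(C,B(n)),\qquad E'=\bigoplus_n\Hom(\psi^iC,B(n)).$$
By \eqref{eq-low}, each is the kernel of a map between projective left modules. In particular, $H^0(\pi E)=E$ and $H^0(\pi E')=E'$. Also $\dim E_n=O(n)$ and $\dim E'_n=\dim E_{n-i\ell}$. By $(V_1)$ and Corollary \ref{cor-ker} for left modules, $\pi E$ and $\pi E'$ are perfect.

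By $(V_1)$, $z$ induces an injection $E'\to E$. Let $W$ be its cokernel. As $E$ is nonzero and bounded below, $W\ne0$. The sums $\sum_{m\le n}\dim W_m$ telescope and are $O(n)$, so the perfect object $\pi W$ lies in $\cP_0$. Write $Z=\pi X$ with $X$ perfect. By \eqref{eq-low}, $X^\vee=0$ and $W\subseteq\uExt^1_B(X,B)$. This contradicts Corollary \ref{cor-pts}(ii).

The last assertion is Corollary \ref{cor-ker} with $s=2$.
\end{proof}

\section{Noetherianity and Auslander regularity}\label{sec-noeth}

An object of $\QGr B$ is {\it finitely generated} if it is a quotient of a projective. Every object is the directed union of its finitely generated subobjects. By Theorem \ref{thm-pure}, the finitely generated subobjects of a perfect object are exactly its perfect subobjects.

Every $M\in\cP_1$ is noetherian. Indeed, in an ascending chain of perfect subobjects $M_n$, the coefficient of $t$ in $f_{M_n}$ is constant for $n\ge n_0$, say. Then $M_n/M_{n_0}\in\cP_0$, and these objects have bounded length by Corollary \ref{cor-pts}(i). Thus $\cP_1$ is closed under all subobjects and quotients in $\QGr B$.

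Let $\cL$ be the class of objects all of whose finitely generated subobjects lie in $\cP_1$. It is closed under subobjects, quotients and direct sums. It is also closed under extensions, because a morphism from a finitely generated object to a perfect object has finitely generated kernel, by Theorem \ref{thm-pure}. So $\cL$ is a localizing subcategory.

For a subobject $K$ of a perfect object, let $\rho(K)\in\mathbb N$ be the largest coefficient of $t^2$ in $2f_X$, where $X$ runs over the perfect subobjects of $K$. If $K\subseteq K'$ and $\rho(K)=\rho(K')$, then $K'/K\in\cL$. Hence perfect objects have finite length modulo $\cL$.

An object is {\it pure} if it has no nonzero subobject in $\cL$. A nonzero pure object is {\it critical} if all its proper quotients lie in $\cL$. Nonzero subobjects of critical objects are critical. A nonzero morphism from a critical object to a pure object is injective. A perfect critical object is noetherian, since its proper quotients lie in $\cP_1$.

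By $(V_2)$, $G$ is pure. A maximal chain of subobjects with pure quotients gives a finite filtration of $G$ with critical factors $N_1,\dots,N_r$. We do not yet know that these are finitely generated. For any pure object $M$,
\begin{equation}\label{eq-emb}
\Hom(\psi^tG,M)\ne0\ \Longrightarrow\ \psi^tN_a\text{ embeds in }M\text{ for some }a.
\end{equation}

\begin{lemma}\label{lem-simple}
A critical object $N$ with no nonzero perfect subobject contains a simple object of $\QGr B$.
\end{lemma}
\begin{proof}
Let $M\subseteq N$ be nonzero and finitely generated. We claim that $H^0(M)_n\ne0$ for some $n<0$.

Write $M=F/K$ with $F$ projective, and choose a perfect $X\subseteq K$ with $\rho(X)=\rho(K)$. Then $L=K/X$ lies in $\cL$, so $H^2(L)=0$ by $(V_2)$. By \eqref{eq-res}, $\Ext^1(F_2,L)\to\Ext^1(Q,L)$ is then onto for every indecomposable projective $Q$. This means $H^1(L)=H^1(L)J$, and so $H^1(L)=H^1(L)J^m$ for all $m$. The left ideal $J^m$ is finitely generated, and its lowest degree tends to infinity with $m$. Hence each $H^1(L)_n$ is a quotient of a finite sum of components of negative degree.

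Since $F/X$ is perfect, the sequence $0\to L\to F/X\to M\to0$ shows that $H^0(M)_n$ is finite dimensional if and only if $H^1(L)_n$ is. If the claim failed, $H^0(M)$ would therefore be locally finite, and $M$ would be perfect by Theorem \ref{thm-pure}. This proves the claim.

By \eqref{eq-emb}, $\psi^tN_a$ embeds in $M$ for some $a$ and some $t>0$. Then $N_a$ has no nonzero perfect subobject either. Fix a nonzero finitely generated subobject $M_a$ of every such $N_a$, and repeat the argument with $M_a$ in place of $M$. Some index must recur. So there is an $a$ such that a twist of $M_a$ embeds in $N$, and $\psi^tM_a$ embeds in $M_a$ for some $t>0$.

Write $M_a=\pi Y$ with $Y$ finitely generated and torsion-free. The last embedding is induced by an injective module map in high degrees. So $\dim Y_{n+t\ell}\le\dim Y_n$ for $n\gg0$, and $Y$ has bounded Hilbert function. For $0\ne V\subseteq M_a$, the quotient $M_a/V$ is perfect, and $f_{M_a/V}$ is therefore a constant bounded independently of $V$. If $V$ makes this constant maximal, then $V$ is simple.
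\end{proof}

\begin{theorem}\label{thm-noeth}
The algebra $B$ is left and right noetherian.
\end{theorem}
\begin{proof}
Let $\mathfrak t$ be the sum of all finitely generated graded right ideals $I$ such that $\pi I$ is noetherian. It is a two-sided ideal. The module $B/\mathfrak t$ is torsion-free, because each $B_{\ge n}$ is finitely generated. Suppose that $\mathfrak t\ne B$, and put $N=\pi(B/\mathfrak t)$.

The object $N$ has no nonzero subobject $Y$ which is both perfect and noetherian. Otherwise, choose a finitely generated right ideal $I$ such that $\pi I$ maps onto $Y$. The kernel is perfect by Theorem \ref{thm-pure} and lies in $\pi\mathfrak t$, so it is noetherian. Then $\pi I$ is noetherian, $I\subseteq\mathfrak t$, and $Y=0$.

In particular, $N$ is pure. Having finite length modulo $\cL$, it contains a critical object, and that object has no nonzero perfect subobject. By Lemma \ref{lem-simple}, $N$ contains a simple object $V$. Choose a homogeneous $v\in B\setminus\mathfrak t$ such that $V=\pi((vB+\mathfrak t)/\mathfrak t)$. The space $H^0(V)$ has countable dimension, so $\End(V)=\kk$. Thus $V(-n)\otimes\Hom(V(-n),N)$ embeds in $N$. Since $V\notin\cL$,
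\begin{equation}\label{eq-bdd}
\dim\Hom(V,N(n))\text{ is bounded independently of }n.
\end{equation}

Among the right annihilators of finite sets of homogeneous elements of $\mathfrak t$, choose one, $\mathfrak a$, with $\rho(\pi\mathfrak a)$ minimal. All these annihilators have perfect images in $\QGr B$. For homogeneous $u\in\mathfrak t$, minimality gives $\pi(u\mathfrak a)\in\cP_1$, so $u\mathfrak a=0$ by $(V_2)$. Hence $\mathfrak{ta}=0$. Moreover $\pi(B/\mathfrak a)$ is noetherian, as it embeds in a finite sum of shifts of objects $\pi(uB)$ with $u\in\mathfrak t$. Since $v\notin\mathfrak t$, there is a homogeneous $a\in\mathfrak a$ with $va\ne0$.

Left multiplication defines a linear map $B_n\to\Hom(V,N(n))$. If $b$ is in its kernel, then $bv\in\mathfrak t$, and so $bva=0$. By \eqref{eq-bdd}, $\dim B_nva$ is bounded. But Theorem \ref{thm-pure} for left modules shows that $\pi(Bva)$ is perfect with $d=2$. This is a contradiction. Hence $\mathfrak t=B$, and $\pi B$ is noetherian.

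Let $I$ be a graded right ideal. Choose a finitely generated $I'\subseteq I$ with $\pi I'=\pi I$, and a surjection $F\to I'$ from a projective. By Lemma \ref{lem-23}, $F\to H^0(\pi I')$ is onto in high degrees. Since $I\subseteq H^0(\pi I')$, the quotient $I/I'$ is finite dimensional. So $B$ is graded right noetherian, hence right noetherian. The other side follows by symmetry.
\end{proof}

\begin{theorem}\label{thm-aus}
We have $\GK B=3$, and $B$ is Auslander regular and Cohen-Macaulay.
\end{theorem}
\begin{proof}
Every finitely generated graded module $X$ is now perfect, and $\GK X=d(\pi X)+1$ for $X\ne0$. By $(V_2)$, $\GK B=3$. Write $E^iX=\uExt^i_B(X,B)$. By \eqref{eq-loc}, $R^{3-i}\Gamma X\cong(U^{-1}\otimes_BE^iX)^*$. So for $i=0,1$, $E^iX$ vanishes if and only if $H^{2-i}(\pi X)$ does. For $i=1,2$, we have $\GK E^iX\le1$ if and only if $h_t^{2-i}(\pi X)$ is bounded as $t\to-\infty$.

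We first prove
\begin{equation}\label{eq-j1}
E^0X=0\iff\GK X\le2.
\end{equation}
One implication is $(V_2)$. If $\GK X=3$, take a critical quotient $N$ of $\pi X$. An embedding $\psi^tN_a\to N$ has cokernel in $\cP_1$. So the polynomial $f_N(x)-f_{N_a}(x+t)$ in $x$ has degree at most 1 and nonnegative linear coefficient. This is impossible for $t\gg0$. By \eqref{eq-emb}, $h^0_{-t}(N)=0$ for $t\gg0$, and then $h^2_{-t}(N)\ge f_N(-t)>0$. Hence $E^0X\ne0$.

If $E^0X=E^1X=0$, then $f_{\pi X}(t)=h^0_t(\pi X)\ge0$ for all $t$. This polynomial has degree at most 1 by \eqref{eq-j1}, so it is constant. Thus
\begin{equation}\label{eq-j2}
E^0X=E^1X=0\ \Longrightarrow\ \GK X\le1.
\end{equation}

Next we show that for all $X$,
\begin{equation}\label{eq-aus}
\GK E^iX\le3-i.
\end{equation}
This is clear for $i=0$, and $E^3X=E^3(\Gamma X)$ is finite dimensional. For $i=1,2$ we may replace $X$ by $X/\Gamma X$, so that $E^3X=0$. The biduality spectral sequence $E^pE^qX\Rightarrow X$ then gives
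$$E^0E^2X=E^1E^2X=0,\qquad E^0E^1X\subseteq E^2E^2X.$$
By \eqref{eq-j2}, $\GK E^2X\le1$, and the same holds for left modules. So $E^0E^1X$ is a submodule of a projective and has GK-dimension at most 1. It vanishes by $(V_2)$, and \eqref{eq-j1} gives $\GK E^1X\le2$.

Suppose $\GK X\le1$. Then $h^1_t(\pi X)=h^0_t(\pi X)-f_{\pi X}$ is bounded as $t\to-\infty$, by \eqref{eq-aus} for $i=2$. So $\GK E^1X\le1$, and $E^1X=0$ by Corollary \ref{cor-pts}(ii). This is the converse of \eqref{eq-j2}. Finally, $E^iX=0$ for all $i\le2$ if and only if $X/\Gamma X=0$.

Therefore $j(X)=3-\GK X$ for nonzero graded $X$. Together with \eqref{eq-aus}, this gives the Auslander condition for graded modules. For a noetherian graded ring, the graded Auslander condition implies the ungraded one (cf. \cite[Theorem 3.1]{Le}). The Cohen-Macaulay equality extends as well, since $j$ and $\GK$ are then unchanged on passing to the associated graded module of a good filtration (cf. \cite{Bj,Le}).
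\end{proof}

This completes the proof of Theorem \ref{thm-main}.

\section{Quasi-resolutions and quiver algebras}

We now drop Setup \ref{setup}. A locally finite $\mathbb N$-graded algebra $B$ is {\it generalized Artin-Schelter regular} of dimension $d$ if it has graded global dimension $d$, $\uExt^i_B(B/J,B)=0$ for $i\ne d$, and $\uExt^d_B(B/J,B)$ is an invertible graded $B/J$-bimodule. These are the homological conditions of \cite{HY}, without the noetherian hypothesis.

\begin{corollary}\label{cor-res}
Let $\kk$ have characteristic zero. Let $A$ be a right noetherian locally finite $\mathbb N$-graded algebra with $\GK A\le4$, and let $M$ be a finitely generated graded $A$-module. Suppose that $B=\uEnd_A(M)$ is nonnegatively graded and generalized Artin-Schelter regular of dimension $3$. Then $B$ is noetherian on both sides, Auslander regular and Cohen-Macaulay. In particular, if $A_A$ has injective dimension $3$, then every nonnegatively graded right quasi-resolution of $A$ in the sense of \cite{HY} has these properties.
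\end{corollary}
\begin{proof}
The algebra $B/J$ is separable, so $B$ is twisted Calabi-Yau of dimension 3 by \cite[Theorems 5.2 and 5.15]{RR1}. As a graded vector space, $B$ embeds in a finite sum of shifts of $M$. Hence $\GK B\le\GK A$, and Theorem \ref{thm-main} applies.
\end{proof}

\begin{corollary}\label{cor-normal}
Let $B$ be an indecomposable twisted Calabi-Yau algebra of dimension $3$, given by a finite quiver with arrows of degree $1$ and relations of degree at least $2$. Suppose that the incidence matrix commutes with its transpose. Then $B$ is noetherian if and only if $\GK B<\infty$.
\end{corollary}
\begin{proof}
By \cite[Theorem 1.3(3)]{RR2}, $3\le\GK B<\infty$ forces $\GK B=3$. So Theorem \ref{thm-main} applies whenever $\GK B$ is finite. Conversely, a noetherian locally finite $\mathbb N$-graded algebra has subexponential growth (cf. \cite{SZ}), while $B$ has exponential growth if $\GK B=\infty$ (cf. \cite[Theorem 1.1(1)]{RR2}).
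\end{proof}

Theorem \ref{thm-main} also applies to the higher preprojective algebra $\Pi$ of a 2-representation infinite algebra over a perfect field, which is Calabi-Yau of dimension 3 (cf. \cite{HIO}). If $\dim\Pi_n=O(n^2)$, then $\Pi$ is noetherian, Auslander regular and Cohen-Macaulay.

\section{An example}

Let $\kk=\mathbb C$. Consider the quiver with vertex set $\mathbb Z/3\times\{1,2,3\}$ and one arrow $(i,a)\to(i+1,b)$ for all $i,a,b$. Denote these arrows by $x_{ab},y_{ab},z_{ab}$ for $i=0,1,2$ respectively, and give them degree 1. Let $B_w$ be the Jacobian algebra of a potential
$$w=\sum_{a,b,c}w_{abc}\,x_{ab}\,y_{bc}\,z_{ca}.$$
Such potentials parametrize the noncommutative cubic surfaces of \cite{AOU}. One member of the family is the skew group algebra of $\mathbb C[x,y,z]$ by the diagonal subgroup $(\mathbb Z/3)^2\subset\mathrm{SL}_3(\mathbb C)$.

\begin{proposition}
If $B_w$ is Calabi-Yau of dimension $3$, then it is noetherian, Auslander regular and Cohen-Macaulay.
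\end{proposition}
\begin{proof}
The incidence matrix $\mathsf M$ has all row and column sums equal to 3. The relations are quadratic, so by \cite[Theorem 1.3(1)]{RR2} the matrix Hilbert series is
$$(I-\mathsf Mt+\mathsf M^Tt^2-It^3)^{-1}.$$
Applying this matrix to $(1,\dots,1)^T$ gives $H_{B_w}(t)=9/(1-t)^3$. So $\GK B_w=3$, and Theorem \ref{thm-main} applies.
\end{proof}

No genericity assumption on $w$ is needed.

\begin{thebibliography}{ATV2}

\bibitem[AOU]{AOU} T. Abdelgadir, S. Okawa, K. Ueda, Compact moduli of noncommutative cubic surfaces, preprint, 2024.

\bibitem[Am]{Am} S. A. Amitsur, Algebras over infinite fields, Proc. Amer. Math. Soc. 7 (1956).

\bibitem[AS]{AS} M. Artin, W. Schelter, Graded algebras of global dimension 3, Adv. Math. 66 (1987).

\bibitem[ATV1]{ATV1} M. Artin, J. Tate, M. Van den Bergh, Some algebras associated to automorphisms of elliptic curves, The Grothendieck Festschrift, Vol. I, Birkh\"auser, 1990.

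\bibitem[ATV2]{ATV2} M. Artin, J. Tate, M. Van den Bergh, Modules over regular algebras of dimension 3, Invent. Math. 106 (1991).

\bibitem[AZ]{AZ} M. Artin, J. J. Zhang, Noncommutative projective schemes, Adv. Math. 109 (1994).

\bibitem[Bj]{Bj} J.-E. Bj\"ork, The Auslander condition on noetherian rings, Lecture Notes in Math. 1404, Springer, 1989.

\bibitem[BP]{BP} A. Bondal, A. Polishchuk, Homological properties of associative algebras: the method of helices, Russian Acad. Sci. Izv. Math. 42 (1994).

\bibitem[BV]{BV} A. Bondal, M. Van den Bergh, Generators and representability of functors in commutative and noncommutative geometry, Mosc. Math. J. 3 (2003).

\bibitem[GK]{GK} J. Gaddis, D. Keeler, Normal extensions of twisted graded Calabi-Yau algebras, arXiv:2606.14653.

\bibitem[HY]{HY} J.-W. He, Y. Ye, Pre-resolutions of noncommutative isolated singularities, arXiv:2005.11873.

\bibitem[HIO]{HIO} M. Herschend, O. Iyama, S. Oppermann, $n$-representation infinite algebras, Adv. Math. 252 (2014).

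\bibitem[KO]{KO} S. Kuleshov, D. Orlov, Exceptional sheaves on del Pezzo surfaces, Russian Acad. Sci. Izv. Math. 44 (1995).

\bibitem[Le]{Le} T. Levasseur, Some properties of non-commutative regular graded rings, Glasgow Math. J. 34 (1992).

\bibitem[LSW]{LSW} H. Li, M. Shen, Q. Wu, Noncommutative resolutions of AS-Gorenstein isolated singularities, preprint, 2024.

\bibitem[LW]{LW} H. Li, Q. Wu, Noncommutative resolutions of noncommutative isolated singularities, arXiv:2609.21409.

\bibitem[Mu]{Mu} S. Mukai, On the moduli space of bundles on K3 surfaces I, Vector Bundles on Algebraic Varieties (Bombay, 1984), Tata Inst. Fund. Res., 1987.

\bibitem[QWZ]{QWZ} X.-S. Qin, Y.-H. Wang, J. J. Zhang, Noncommutative quasi-resolutions, J. Algebra 536 (2019).

\bibitem[RR1]{RR1} M. Reyes, D. Rogalski, Graded twisted Calabi-Yau algebras are generalized Artin-Schelter regular, Nagoya Math. J. 245 (2022), arXiv:1807.10249.

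\bibitem[RR2]{RR2} M. Reyes, D. Rogalski, Growth of graded twisted Calabi-Yau algebras, J. Algebra 539 (2019), arXiv:1808.10538.

\bibitem[St1]{St1} D. R. Stephenson, Artin-Schelter regular algebras of global dimension three, J. Algebra 183 (1996).

\bibitem[St2]{St2} D. R. Stephenson, Algebras associated to elliptic curves, Trans. Amer. Math. Soc. 349 (1997).

\bibitem[SZ]{SZ} D. R. Stephenson, J. J. Zhang, Growth of graded noetherian rings, Proc. Amer. Math. Soc. 125 (1997).

\bibitem[V1]{V1} M. Van den Bergh, Non-commutative crepant resolutions, The Legacy of Niels Henrik Abel, Springer, 2004.

\bibitem[V2]{V2} M. Van den Bergh, Noncommutative quadrics, Int. Math. Res. Not. (2011).

\bibitem[YZ]{YZ} A. Yekutieli, J. J. Zhang, Serre duality for noncommutative projective schemes, Proc. Amer. Math. Soc. 125 (1997).

\end{thebibliography}

\end{document}
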